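\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\AW{\mathcal{AW}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\EH{\mathrm{EH}}
\newcommand\eh{\mathfrak{eh}}
\newcommand\cc[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

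\begin{document}

\title[Frobenius elliptic Hall algebras]{Frobenius elliptic Hall algebras and traces of quantum Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an elliptic Hall algebra to every symmetric Frobenius superalgebra. Over any ground ring containing $\Q$, we prove that its central reductions are isomorphic, as superalgebras, to the traces of the quantum Frobenius Heisenberg categories. The Frobenius superalgebra and the central charge are arbitrary, and roots of unity are allowed. Over an arbitrary commutative ring we obtain a PBW theorem and commutation relations for the trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov's Heisenberg category \cite{Kho14} encodes induction and restriction for symmetric groups by string diagrams. One can vary its central charge, replace the symmetric groups by Hecke algebras, and decorate the strands by elements of a Frobenius algebra. Doing all three, Brundan, Savage and Webster \cite{BSW22} obtained the \emph{quantum Frobenius Heisenberg category} $\Heis_k(A;z,t)$. It depends on a symmetric Frobenius superalgebra $A$ over a commutative ring $\kk$, an integer $k$, and units $z,t\in\kk$.

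For $A=\kk$, traces of Heisenberg categories are well understood. Khovanov's category yields a quotient of $W_{1+\infty}$ \cite{CLLS18}, and its $q$-deformation yields half of a specialized elliptic Hall algebra \cite{CLLSS18}. Building on work of Morton and Samuelson \cite{MS17}, Mousaaid and Savage \cite{MoS22} identified the trace of $\Heis_k(\C;q-q^{-1},t)$ with a central reduction of the whole algebra, when $q$ is not a root of unity. For general $A$, Reeks and Savage \cite{RS} studied the degenerate category. They found a linear isomorphism between its trace and a central reduction of a Frobenius W-algebra, and conjectured that it is multiplicative. They also proposed computing the trace of the quantum category, in order to find elliptic Hall algebras depending on $A$. This problem is raised again in the introductions of \cite{BSW22} and \cite{MoS22}.

We solve that problem here. The cocenter $C(A)$ carries a supercommutative product $\diamond$ and the action of a canonical central element $\kappa$, both introduced in \cite{RS}. From them we build a superalgebra $\EH_k(A)$, with generators $W_\alpha(a)$ for $\alpha\in\Z^2\setminus\{0\}$ and $a\in C(A)$, and with the explicit relations \eqref{bracket}. Our main result (Theorem~\ref{main}) is an isomorphism of superalgebras
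\[
  \EH_k(A)\xrightarrow{\ \cong\ }\Tr(\Heis_k(A;z,t)),
\]
valid for all $A,k,z,t$ whenever $\Q\subseteq\kk$. For arbitrary $\kk$, the same theorem identifies the trace, as a module, with the supersymmetric algebra on one copy of $C(A)$ for each $\alpha$, and it determines the commutators of the generators. We also obtain the cocenters of all quantum affine wreath product algebras, and a closed formula for the Frobenius HOMFLYPT link invariant of \cite{BSW22}.

The arguments known for $A=\kk$ use the fact that diagrams with very few strands generate the trace. As observed in \cite[\S7.1]{RS}, this fails for general $A$; the product $\diamond$ is often nilpotent. We use instead a \emph{transfer principle} (Theorem~\ref{transfer}). Any annular diagram can be straightened by a procedure that does not depend on $A$. The result is a combination of operations indexed by surfaces, and products of matrix algebras distinguish these operations. An identity therefore holds for all $A$ once it holds for products of matrix algebras, where the theorem of Mousaaid and Savage applies. This gives both the relations and the linear independence. It does not require $A$ to be a degeneration of a semisimple algebra.

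The appearance of surfaces is familiar from open-closed field theory \cite{LP08}, and their detection by matrix algebras from the $\mathfrak{gl}_N$ weight system \cite{BN95}. Our triangular decomposition follows the pattern of \cite{RS}. We treat only the quantum category, and make no claim about the conjecture of \cite{RS} for the degenerate one.

\subsection*{Conventions}
A \emph{datum} is a triple $(\kk,t,A)$, where $\kk$ is a commutative ring, $t\in\kk^\times$, and $A$ is a symmetric Frobenius $\kk$-superalgebra with a finite homogeneous basis and an even trace map $\tr$. Put $R=\Z[t^{\pm1}]$. Brackets are supercommutators. Formulas involving elements of $A$ stand for identities between even multilinear maps, and we omit the signs dictated by the Koszul rule.

Let $b$ run over a basis of $A$, let $b^\vee$ be the dual basis, with $\tr(b^\vee c)=\delta_{b,c}$, and let $\tau=\sum_b b\otimes b^\vee$. The parameter $z$ enters the relations of $\Heis_k(A;z,t)$ only through $z\tau$ and $z^{-1}\tr$. We therefore replace $\tr$ by $z^{-1}\tr$ and \emph{take $z=1$}, with no loss of generality. In particular $\Heis_k(\C;z,t)$ is the category attached to $A=\C$ with $\tr(1)=z^{-1}$.

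Put $\Lambda=\Z^2\setminus\{0\}$. For $\alpha=(m,r)$ and $\beta=(n,s)$ in $\Lambda$, set $d_\alpha=\gcd(m,r)>0$ and $\alpha\wedge\beta=rn-sm$. We call $m$ the \emph{rank} of $\alpha$ and $\alpha/d_\alpha$ its \emph{direction}. Finally, $\{n\}=q^n-q^{-n}$ and $[n]=\{n\}/\{1\}$.

\section{Cocenters and traces}

In this section we classify the natural operations with values in the cocenter of a Frobenius superalgebra, and deduce the transfer principle.

\subsection{Cocenters of Frobenius algebras}
Write $\cc a$ for the image of $a\in A$ in $C(A)=A/[A,A]$. The tensor $\tau$ is supersymmetric, and
\begin{equation}\label{teleport}
  \sum_b ab\otimes b^\vee=\sum_b b\otimes b^\vee a,\quad
  \sum_b ba\otimes b^\vee=\sum_b b\otimes ab^\vee,\quad
  \sum_b\tr(ab)b^\vee=a.
\end{equation}
Following \cite[\S2.2]{RS}, put
\[
  \cc u\diamond\cc v=\sum_b\cc{ubvb^\vee},\qquad
  \kappa=\sum_{b,c}bcb^\vee c^\vee .
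\]
Then $\kappa$ is central, and $\diamond$ is a well-defined, associative, supercommutative product on $C(A)$ that is bilinear over the center \cite[Prop.~2.1]{RS}. The proof given there works over any $\kk$.

We also need a coproduct. Define
\[
  \Delta\colon C(A)\to C(A)\otimes C(A),\qquad
  \Delta\cc a=\sum_b\cc{ab}\otimes\cc{b^\vee}.
\]
By \eqref{teleport}, the right side equals $\sum_b\cc{ub}\otimes\cc{b^\vee v}$ both for $a=uv$ and for $a=vu$. Hence $\Delta$ is well defined, and
\begin{equation}\label{moves}
  \sum_b\cc{ub}\otimes\cc{b^\vee v}=\Delta\cc{uv},\qquad
  \diamond\,(\Delta\cc a)=\kappa\cc a .
\end{equation}
It also follows from \eqref{teleport} that $\Delta$ is supercocommutative with counit $\tr$. It is coassociative, since both iterates send $\cc a$ to $\sum_{b,c}\cc{abc}\otimes\cc{c^\vee}\otimes\cc{b^\vee}$. Even linear maps from $C(A)$ to a superalgebra with multiplication $\mu$ thus form an algebra under the \emph{convolution} $F*G=\mu\circ(F\otimes G)\circ\Delta$. Its unit is $\tr$.

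\subsection{Contractions}
Let $S(A)$ be the superalgebra generated by symbols $y_\alpha(a)$, for $\alpha\in\Lambda$ and $a\in C(A)$, which are linear in $a$, have the parity of $a$, and supercommute.

\begin{defin}
An \emph{operation} $\phi\colon A^{\otimes m}\to A^{\otimes\ell}$ is a formal composite of tensor products of the identity, the multiplication, the unit, the super flip, $\tr$, and $\tau\colon\kk\to A\otimes A$. A \emph{contraction} is a formal $R$-linear combination of expressions $\mu\circ(y_{\alpha_1}\otimes\dots\otimes y_{\alpha_\ell})\circ\phi$ with the same $m$. It defines a map $A^{\otimes m}\to S(A)$ for every datum.
\end{defin}

Denote the inputs by $a_1,\dots,a_m$. A \emph{type} $\theta$ consists of an integer $g\ge0$, a multiset $\{\alpha_1,\dots,\alpha_\ell\}$ in $\Lambda$ with $\ell\ge0$, and a multiset $\{v_1,\dots,v_p\}$ of cyclic words in the $a_j$ with $p\ge1$. The words may be empty, and no letter is used twice. Put
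\[
  \Omega_\theta=(y_{\alpha_1}*\dots*y_{\alpha_\ell})
  \bigl(\kappa^g\cc{v_1}\diamond\dots\diamond\cc{v_p}\bigr).
\]
One may picture a connected surface of genus $g$ with $p$ incoming and $\ell$ outgoing boundary circles.

\begin{lem}\label{normal}
Every contraction is equal, for all data simultaneously, to an $R$-linear combination of products $\Omega_{\theta_1}\cdots\Omega_{\theta_c}$ in which each input occurs exactly once.
\end{lem}

\begin{proof}
An operation inserts some copies of $\tau$, multiplies their legs and the inputs into words, and applies $\tr$ to some of the words. A term of a contraction is thus a collection of cyclic words, each fed into $\tr$ or into some $y_\alpha$. Join two words when they share a copy of $\tau$. The term is the product of its connected components, so we may assume that it is connected.

Apply the first identity of \eqref{moves} along the edges of a spanning tree. This expresses the collection of words as an iterated coproduct of a single cyclic word $w$. Since $\tr$ is the counit, the term becomes $(y_{\alpha_1}*\dots*y_{\alpha_\ell})\cc w$.

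We show that $\cc w$ has the form $\kappa^g\cc{v_1}\diamond\dots\diamond\cc{v_p}$, by induction on the number of copies of $\tau$ in $w$. If there are none, this is clear. Otherwise $\cc w=\sum_b\cc{ubvb^\vee}=\cc u\diamond\cc v$. If $u$ and $v$ share no copy of $\tau$, apply the induction hypothesis to each. If they share one, then \eqref{moves} gives $\cc w=\diamond(\Delta\cc{w'})=\kappa\cc{w'}$, where $w'$ has two copies fewer than $w$. No step depends on the datum.
\end{proof}

\subsection{The transfer principle}
A \emph{test datum} has $\kk=\C$, any $t\in\C^\times$, and
\[
  A=\prod_{i=1}^sM_{N_i}(\C),\qquad \tr=\sum_{i=1}^sz_i^{-1}\chi_i,\qquad z_i=q_i-q_i^{-1}.
\]
Here $\chi_i$ is the matrix trace on the $i$-th factor, and $q_i\in\C^\times$ is not a root of unity. Let $e_i$ be a diagonal matrix unit in the $i$-th factor. The classes $\epsilon_i=\cc{e_i}$ form a basis of $C(A)$, and a computation with matrix units gives
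\begin{equation}\label{testops}
\begin{gathered}
  \cc a=\sum_i\chi_i(a)\epsilon_i,\qquad
  \epsilon_i\diamond\epsilon_j=\delta_{i,j}z_i\epsilon_i,\\
  \Delta\epsilon_i=z_i\epsilon_i\otimes\epsilon_i,\qquad
  \kappa\epsilon_i=z_i^2\epsilon_i,\qquad
  \tr(\epsilon_i)=z_i^{-1}.
\end{gathered}
\end{equation}
Take commuting variables $Z^{\pm1}$, $Y_\alpha$ for $\alpha\in\Lambda$, and $T_v$ for each cyclic word $v$ in distinct inputs, including the empty word. For a monomial $M$ in these variables, define the \emph{power sum}
\[
  \mathsf p_M=\sum_{i=1}^s M\big|_{Z=z_i,\ T_v=\chi_i(v),\ Y_\alpha=y_\alpha(\epsilon_i)}\in S(A).
\]
By \eqref{testops}, for a test datum we have
\begin{equation}\label{mono}
  \Omega_\theta=\mathsf p_{M_\theta},\qquad
  M_\theta=Z^{2g+p+\ell-2}\,T_{v_1}\cdots T_{v_p}\,Y_{\alpha_1}\cdots Y_{\alpha_\ell}.
\end{equation}
Note that $M_\theta\ne1$, and that $M_\theta$ determines $\theta$.

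\begin{lem}\label{indep}
Let $M_1,\dots,M_c$ be distinct monomials different from $1$. If a complex polynomial $F$ satisfies $F(\mathsf p_{M_1},\dots,\mathsf p_{M_c})=0$ for all test data and all inputs, then $F=0$.
\end{lem}

\begin{proof}
For a nonempty cyclic word $v=a_{j_1}\cdots a_{j_n}$ and $\lambda_v\in\C$, let the letters of $v$ act on $\C^n$ by the matrix units in positions $(1,2),(2,3),\dots,(n,1)$, the first multiplied by $\lambda_v$. Let the other letters act by zero. Then $v$ has trace $\lambda_v$, and every other nonempty cyclic word in distinct letters has trace zero. Take the direct sum over $v$ and add a zero block. In this way the numbers $\chi_i(v)$, for $v$ nonempty, can be prescribed freely, while $\chi_i(1)=N_i$ is any sufficiently large integer. Also $z_i$ takes infinitely many values, and the $y_\alpha(\epsilon_i)$ are free polynomial generators of $S(A)$. So the parameters of the $s$ factors range independently over a Zariski dense subset of the variety $V=\C^\times\times\C^n$ whose coordinates are $Z$ and the other variables occurring in the $M_j$.

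It remains to see that, for $s=c$, the map $V^s\to\C^c$ given by the power sums is dominant. No nontrivial linear combination of the $M_j$ is constant on $V$. Hence the images of the differentials of $(M_1,\dots,M_c)\colon V\to\C^c$, taken over all points, span $\C^c$. Choose $c$ points at which they already span. At the resulting point of $V^c$, our map has surjective differential.
\end{proof}

\begin{theo}[Transfer principle]\label{transfer}
Let $\Omega$ be a contraction. Suppose that on test data it is given by a fixed polynomial $F$ in the $\mathsf p_M$, $M\ne1$, with coefficients in $\C[t^{\pm1}]$. Then $F$ has coefficients in $R$ and involves only monomials of the form $M_\theta$. For every datum, $\Omega$ is obtained from $F$ by substituting $\Omega_\theta$ for $\mathsf p_{M_\theta}$. In particular, a contraction that vanishes for all test data vanishes for all data.
\end{theo}

\begin{proof}
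By Lemma~\ref{normal}, $\Omega$ is a polynomial $F'$ over $R$ in the $\Omega_\theta$. By \eqref{mono} and Lemma~\ref{indep}, applied for each value of $t$, we have $F'=F$.
\end{proof}

\subsection{Traces of linear categories}
The \emph{trace} $\Tr(\mathcal C)$ of a $\kk$-linear supercategory is the quotient of $\bigoplus_X\End(X)$ by the supercommutators of all pairs $f\colon X\to Y$, $g\colon Y\to X$. It is unchanged on passing to the additive Karoubi envelope $\Kar(\mathcal C)$ \cite[Prop.~3.2]{BGHL14}. If $\mathcal C$ is monoidal, then $\cc f\cc g=\cc{f\otimes g}$ makes it a superalgebra.

The categories below are defined for every datum. They are generated by \emph{tokens}, labelled by elements of $A$, and by even morphisms that do not depend on $A$. A diagram $D\colon X\to Y$ with $\ell$ unlabelled tokens defines a map $A^{\otimes\ell}\to\Hom(X,Y)$. A \emph{universal morphism} is a formal $R$-linear combination of expressions $D\circ\phi$, where $\phi$ is an operation. For example, a \emph{teleporter} is a pair of tokens labelled by $\tau$. A \emph{universal class} is a finite sum of classes in the trace of universal endomorphisms. An equality between such expressions is \emph{universal} if it holds for all data.

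\section{Frobenius elliptic Hall algebras}

\subsection{Definition}
Let $\eh_q$ be the Lie algebra with basis $w_\alpha$, $\alpha\in\Lambda$, together with a central element $C$, and with bracket
\begin{equation}\label{scalarbracket}
  [w_\alpha,w_\beta]=\{\alpha\wedge\beta\}\,w_{\alpha+\beta}+\delta_{\alpha,-\beta}\,mC,\qquad \alpha=(m,r).
\end{equation}
Here and below, a generator indexed by $0$ is read as zero. The enveloping algebra of $\eh_q$ is the centrally extended elliptic Hall algebra used in \cite{MoS22}.

\begin{lem}
For $\alpha,\beta\in\Lambda$ with $\alpha+\beta\ne0$, there are polynomials $c_{\alpha,\beta}$ and $\nu_\alpha$ with integer coefficients such that
\[
  c_{\alpha,\beta}\bigl(\{1\}^2\bigr)=\frac{[d_\alpha][d_\beta][\alpha\wedge\beta]}{[d_{\alpha+\beta}]},\qquad
  \nu_\alpha\bigl(\{1\}^2\bigr)=[d_\alpha]^2 .
\]
\end{lem}

\begin{proof}
Since $d_{\alpha+\beta}$ divides $\alpha\wedge\beta=\alpha\wedge(\alpha+\beta)$, both right sides lie in $\Z[q^{\pm1}]$. They are invariant under $q\mapsto q^{-1}$, so it suffices to check invariance under $q\mapsto-q$, which multiplies $[n]$ by $(-1)^{n-1}$. Only the first expression, with $\alpha\wedge\beta\ne0$, needs an argument. Pick's formula for the triangle with sides $\alpha$, $\beta$, $\alpha+\beta$ gives $\alpha\wedge\beta\equiv d_\alpha+d_\beta+d_{\alpha+\beta}\pmod 2$, as required.
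\end{proof}

\begin{defin}
Let $\eh(A)$ be the direct sum of $\kk C$ and of one copy $\{W_\alpha(a):a\in C(A)\}$ of $C(A)$ for each $\alpha\in\Lambda$. Let $C$ be even and central, and for $\alpha=(m,r)$ put
\begin{equation}\label{bracket}
  [W_\alpha(a),W_\beta(b)]
  =W_{\alpha+\beta}\bigl(c_{\alpha,\beta}(\kappa)\,a\diamond b\bigr)
  +\delta_{\alpha,-\beta}\,m\tr\bigl(\nu_\alpha(\kappa)\,a\diamond b\bigr)C .
\end{equation}
The \emph{Frobenius elliptic Hall algebra} of central charge $k$ is
\[
  \EH_k(A)=U(\eh(A))/(C-k).
\]
\end{defin}

For $A=\C$ with $\tr(1)=\{1\}^{-1}$ and $q$ not a root of unity, the substitution
\begin{equation}\label{rescale}
  W_\alpha(1)=[d_\alpha]w_\alpha
\end{equation}
turns \eqref{bracket} into \eqref{scalarbracket}. This implies the Jacobi identity for every $A$. Indeed, the Jacobi expression for three generators is either $W_{\alpha+\beta+\gamma}(f(\kappa)\,a\diamond b\diamond c)$ or $\tr(f(\kappa)\,a\diamond b\diamond c)C$, for an integer polynomial $f$ independent of $A$, and the scalar case shows that $f=0$.

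\subsection{Special cases}

\begin{eg}[Roots of unity]
Let $A=\C$ with $\tr(1)=\{1\}^{-1}$, and let $q^2$ have finite order $e\ge2$. Then $W_\alpha(1)$ is central whenever $\alpha\in e\Z^2$, and \eqref{rescale} is no longer invertible. Theorem~\ref{main} shows that \eqref{bracket} is the form of the relations that continues to describe the trace.
\end{eg}

\begin{eg}[Case $\kappa=0$]
This occurs for zigzag algebras; see \cite[\S2.3]{RS}. If $\Q\subseteq\kk$, the elements $w_\alpha(a)=W_\alpha(a)/d_\alpha$ satisfy
\[
  [w_\alpha(a),w_\beta(b)]=(\alpha\wedge\beta)\,w_{\alpha+\beta}(a\diamond b)+\delta_{\alpha,-\beta}\,m\tr(a\diamond b)C.
\]
So $\eh(A)$ is a central extension of the tensor product of $C(A)$ with the Lie algebra of Hamiltonian vector fields on a two-dimensional torus.
\end{eg}

\section{The quantum affine wreath product category}

The \emph{quantum affine wreath product algebra} $\mathrm{AW}_n(A)$ of \cite{RoS20} is generated by $A^{\otimes n}[x_1^{\pm1},\dots,x_n^{\pm1}]$ and elements $\sigma_1,\dots,\sigma_{n-1}$ satisfying the braid relations, together with
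\[
  \sigma_i-\sigma_i^{-1}=\tau_i,\quad
  \sigma_i\mathbf a=s_i(\mathbf a)\sigma_i,\quad
  \sigma_ix_i\sigma_i=x_{i+1},\quad
  \sigma_ix_j=x_j\sigma_i\ \ (j\ne i,i+1).
\]
Here $\mathbf a\in A^{\otimes n}$, and $\tau_i$ is $\tau$ placed in factors $i$ and $i+1$. Factors are numbered from right to left. These are the endomorphism algebras of the objects $\uparrow^{\otimes n}$ of a monoidal supercategory $\AW(A)$. The $x_i$ are called \emph{dots}.

Let $B_n$ be the braid group of $n$ points in an annulus. It is generated by $x_1$ and the $\sigma_i$, and it maps to the units of $\mathrm{AW}_n(A)$. Its conjugacy classes are the isotopy classes of closed braids in the thickened torus, and tensor product corresponds to stacking; see \cite{MoS22}. If the $n$ points are spaced evenly around the annulus, then $\pi=\sigma_{n-1}\cdots\sigma_1x_1$ rotates them by one step. For $n\ge2$ put $\sigma_0=\pi\sigma_1\pi^{-1}$. A closed braid diagram on the torus with $c$ crossings is then described by a word in $\pi^{\pm1},\sigma_0^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ with $c$ letters $\sigma_i^{\pm1}$.

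For $\alpha=(n,r)$ with $n>0$, and $d=d_\alpha$, define
\[
  \gamma_\alpha=\pi^r\sigma_1\cdots\sigma_{d-1}\in B_n,\qquad
  E_\alpha(a)=\cc{(1^{\otimes(n-1)}\otimes a)\gamma_\alpha}\in\Tr(\AW(A)).
\]
The closure of $\gamma_\alpha$ is a knot of homology class $\alpha$. It is obtained by inserting the closure of $\sigma_1\cdots\sigma_{d-1}$ into a thin tube around a straight curve of class $\alpha/d$. A token can be moved all the way around this knot, so $E_\alpha(a)$ depends only on $\cc a$.

\begin{lem}\label{ray}
If $\alpha$ and $\beta$ have the same direction, then $[E_\alpha(a),E_\beta(b)]=0$.
\end{lem}

\begin{proof}
The two knots lie in parallel tubes, which can be exchanged by an isotopy through closed braids. This isotopy is a conjugation in the braid group, and it keeps each token on its own component.
\end{proof}

We use a theorem of He and Nie \cite{HN14} on the extended affine Weyl group $\Z^n\rtimes S_n$. Write $\sigma_w\in B_n$ for the positive lift of a reduced expression of $w$. First, every element can be brought to an element of minimal length in its conjugacy class by a sequence of conjugations by simple reflections, none of which increases the length. Second, any two elements $w,w'$ of minimal length in one class are strongly conjugate, up to conjugation by elements of length zero. In particular $\sigma_w$ and $\sigma_{w'}$ are conjugate in $B_n$.

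\begin{prop}\label{half}
Fix any total order on the directions of positive rank. Every universal class in $\Tr(\AW(A))$ is universally equal to an $R$-linear combination of expressions $\mu\circ(E_{\alpha_1}\otimes\dots\otimes E_{\alpha_\ell})\circ\phi$, where $\phi$ is an operation and the directions of the $\alpha_i$ are weakly increasing.
\end{prop}

\begin{proof}
Braids permute tokens. So it suffices to treat $\mathbf a\mapsto\cc{\mathbf a\omega}$, where $\omega\in B_n$ is given by a word with $c$ crossings, and we may replace $\omega$ by a conjugate. We use induction on $c$. Changing the sign of a crossing introduces a teleporter and a word with $c-1$ crossings, so we may change signs freely.

If the word is not reduced in $\Z^n\rtimes S_n$, make it positive and apply braid moves to produce a factor $\sigma_i^2$. This cancels after one sign change. We may therefore assume that $\omega=\sigma_w$, where $w$ has length $c$. Let $s$ be a simple reflection. If $sws$ has length $c$, then $\sigma_{sws}$ is conjugate to $\sigma_w$. If it is shorter, then $\sigma_w=\sigma_s\sigma_{sws}\sigma_s$ is conjugate to a nonreduced word with $c$ crossings. By the first part of the He--Nie theorem, we may thus assume that $w$ has minimal length in its class.

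That class is determined by the homology classes $\alpha_1,\dots,\alpha_\ell$ of the components of the closure. List them with weakly increasing directions. The closure of $\gamma=\gamma_{\alpha_1}\otimes\dots\otimes\gamma_{\alpha_\ell}$ has a diagram on the torus with
\[
  c_0=\sum_{i<j}|\alpha_i\wedge\alpha_j|+\sum_i(d_{\alpha_i}-1)
\]
crossings. We claim that $c\ge c_0$. Two components cross at least $|\alpha_i\wedge\alpha_j|$ times. If a curve of class $\alpha$ has $j$ self-crossings, smoothing them gives at most $j+1$ disjoint simple curves of total class $\alpha$, so $j+1\ge d_\alpha$. This proves the claim.

The diagram of $\gamma$ gives a word for a conjugate $w'$ of $w$. The length of $w'$ is at least $c$ and at most $c_0$. Hence $c=c_0$, the word is reduced, and $w'$ has minimal length. By the second part of the He--Nie theorem, $\sigma_w$ is conjugate to $\sigma_{w'}$, which differs from a conjugate of $\gamma$ only in the signs of its $c$ crossings. Finally, on each component of $\gamma$ we multiply the tokens together.
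\end{proof}

\section{The quantum Frobenius Heisenberg category}

\subsection{Definition and basic properties}
The category $\cH=\Heis_k(A;1,t)$ is obtained from $\AW(A)$ in three steps. One adjoins a right dual $\downarrow$ of $\uparrow$. One then inverts a morphism, built from a sideways crossing and dotted caps or cups, of the form
\[
  \uparrow\downarrow\ \to\ \downarrow\uparrow\oplus\,\one^{\oplus k\dim A}\quad(k\ge0),\qquad
  \uparrow\downarrow\oplus\,\one^{\oplus(-k\dim A)}\ \to\ \downarrow\uparrow\quad(k<0).
\]
Finally one normalizes one family of bubbles, using $t$. We need the following results of \cite{BSW22}. The relations there involve $A$ only through tokens, teleporters and $\tr$, so in our terminology they are universal.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Presentation.} The category $\cH$ is generated by tokens, the dot and its inverse, the upward crossings, and four cups and caps, subject to a fixed list of equalities between universal morphisms. (This is the third definition in \cite{BSW22}.) It is strictly pivotal, and tokens slide along strands.

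\item\label{H2} \emph{Bubbles.} A dotted bubble with token $a$ is the sum of a $(+)$-bubble and a $(-)$-bubble. These are universal morphisms, defined by determinants in ordinary bubbles, and depend only on $\cc a$. For $r>0$, let $E_{(0,r)}(a)$ be $t^{-1}$ times the counterclockwise $(+)$-bubble with $r-k$ dots. Let $E_{(0,-r)}(a)$ be $t^{-1}$ times the clockwise $(-)$-bubble with $-r$ dots. The normalization is such that both expressions equal $\tr(a)$ at $r=0$. The infinite Grassmannian relations express every bubble universally in terms of the $E_{(0,r)}$, $r\ne0$.

\item\label{H3} \emph{Straightening.} The skein, dot slide, curl, bubble slide and Reidemeister-type relations are universal. In particular, the sideways crossings between $\uparrow\downarrow$ and $\downarrow\uparrow$ are mutually inverse and commute with dots, up to universal combinations of diagrams factoring through $\one$. By induction on the number of crossings, these relations rewrite any diagram in terms of chosen reduced lifts of matchings of its endpoints, with dots and tokens on the strands and bubbles on the right. The steps depend only on the underlying diagram, so the resulting equality is universal.

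\item\label{H4} \emph{Basis theorem.} The algebra $\End(\one)$ is the supersymmetric algebra on the copies $E_{(0,r)}(C(A))$, $r\ne0$, of $C(A)$. The reduced lifts, with an integer number of dots and a basis element of $A$ on each strand, form a basis of $\Hom(X,Y)$ over $\End(\one)$. We use this only for test data.
\end{enumerate}

We use the same symbols $E_\alpha(a)$ for the images of these elements in $\Tr(\cH)$. Rotation through $180^\circ$ induces an anti-automorphism of $\Tr(\cH)$. For $n>0$, let $E_{(-n,r)}(a)$ be the image of $E_{(n,r)}(a)$ under it. We now have a universal class $E_\alpha$ for every $\alpha\in\Lambda$. Those of a given direction supercommute, by Lemma~\ref{ray} and the supercommutativity of $\End(\one)$.

For each primitive $\rho\in\Lambda$, define maps $\cW_{d\rho}\colon C(A)\to\Tr(\cH)$ by
\begin{equation}\label{log}
  d\,E_{d\rho}=\sum_{j=1}^{d}\cW_{j\rho}*E_{(d-j)\rho}\quad(d\ge1),\qquad E_0=\tr .
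\end{equation}
These are again universal classes. When $\Q\subseteq\kk$, \eqref{log} says that $\sum_{d\ge1}\cW_{d\rho}u^d/d$ is the convolution logarithm of $\sum_{d\ge0}E_{d\rho}u^d$.

\subsection{The scalar case}
In this subsection $A=\C$ and $\tr(1)=z^{-1}$, where $z=q-q^{-1}$ and $q$ is not a root of unity. Write $E_\alpha=E_\alpha(1)$.

\begin{theo}[Mousaaid--Savage \cite{MoS22}]\label{scalar}
There is an isomorphism of algebras $U(\eh_q)/(C-k)\to\Tr(\Heis_k(\C;z,t))$ sending $w_{(1,r)}$ and $w_{(-1,r)}$ to the classes of the upward and the downward strand with $r$ dots.
\end{theo}

The images of the remaining generators are also determined in \cite{MoS22}. We derive them in the normalization that we need.

\begin{lem}\label{dictionary}
Under this isomorphism, $\cW_\alpha(1)=[d_\alpha]w_\alpha$ for all $\alpha\in\Lambda$.
\end{lem}

\begin{proof}
Since $\Delta\cc1=z\cc1\otimes\cc1$, the claim is that for each primitive $\rho$,
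\begin{equation}\label{exp}
  1+z\sum_{d\ge1}E_{d\rho}u^d=\exp\sum_{d\ge1}\frac{\{d\}}{d}\,w_{d\rho}u^d .
\end{equation}

Suppose that $\rho$ has positive rank. Let $P_{d\rho}$ be the straight curve of class $\rho$ decorated by the $d$-th power sum. Then \eqref{exp} holds with $P$ in place of $w$ \cite{Mor02}. By \cite{MS17}, the HOMFLYPT skein algebra of the suitably oriented torus is $U(\eh_q)/(C)$, with generators $P_\alpha$. By Proposition~\ref{half} and the PBW theorem, $\Tr(\AW(\C))$ embeds in it. So the $P_\alpha$ of positive rank satisfy \eqref{scalarbracket} in $\Tr(\AW(\C))$. The orientation is the correct one, because
\[
  [E_{(1,1)},E_{(1,0)}]=\cc{\sigma_1x_1\sigma_1-x_1}=z\cc{\sigma_1x_1}=zE_{(2,1)}.
\]
The $w_{(1,r)}$ generate all $w_\alpha$ of positive rank, so $w_\alpha=P_\alpha$ for these. Negative rank follows, since rotation agrees on generators with the anti-automorphism $w_{(n,r)}\mapsto w_{(-n,r)}$.

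In rank zero we use $-\{r\}w_{(0,r)}=[E_{(1,r)},E_{(-1,0)}]$, for $r\ne0$. By \ref{H3}, this is the class of some $h_r\in\End(\one)$. Closing diagrams to the right shows that $h_r$ is the difference of two pairs of nested circles. Let $f$ be a rational function with $f(u)\sim u^k$ at infinity and $f(0)=t^{-2}$. It defines a character of $\End(\one)$ by
\begin{equation}\label{char}
  1+z\sum_{r\ge1}E_{(0,r)}u^{-r}\mapsto u^{-k}f(u),\qquad
  1+z\sum_{r\ge1}E_{(0,-r)}u^{r}\mapsto f(0)/f(u),
\end{equation}
and these characters separate elements of $\End(\one)$. The bubble relations of \cite{BSW20} take the following form, where $\Res$ is the sum of the residues in $\C^\times$. Counterclockwise and clockwise bubbles with $r$ dots have the values
\[
  tz^{-1}\Res\,u^rf(u)\frac{du}u,\qquad -t^{-1}z^{-1}\Res\,\frac{u^r}{f(u)}\frac{du}u .
\]
To the right of an upward strand with dot $v$, the function $f(u)$ is multiplied by $g(u,v)=1-z^2uv/(u-v)^2$. To the right of a downward strand it is divided by $g(u,v)$. Hence $h_r$ has the value
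\[
  -z^{-2}(\Res_v\Res_u-\Res_u\Res_v)\ v^r\,\frac{f(u)}{f(v)}\,g(u,v)\,\frac{du\,dv}{uv}.
\]
The outer residues are taken at the zeros of $f$ in the first term, and at its poles in the second. The contributions with $u$ at a pole and $v$ at a zero cancel. The double pole at $u=v$ leaves $\sum_{\text{zeros}}\xi^r-\sum_{\text{poles}}\xi^r$. Taking logarithms in \eqref{char} now gives \eqref{exp} for $\rho=(0,\pm1)$.
\end{proof}

\subsection{Test data}

\begin{prop}\label{test}
For a test datum, put $\cH_i=\Heis_k(\C;z_i,t)$. There is an isomorphism of algebras $\bigotimes_i\Tr(\cH_i)\to\Tr(\cH)$ sending $E_\alpha$ in the $i$-th factor to $E_\alpha(\epsilon_i)$.
\end{prop}

\begin{proof}
Say that a strand has color $i$ if it carries the token $e_i$. We have
\[
  \sum_b e_ibe_j\otimes b^\vee=\delta_{i,j}z_i\,e_i\otimes e_i .
\]
So a teleporter with one end on a strand of color $i$ becomes the scalar $z_i$, and forces color $i$ at its other end. Also $\tr(e_i)=z_i^{-1}$. Coloring by $i$ therefore turns the relations of $\cH$ into those of $\cH_i$. We obtain monoidal functors $F_i\colon\cH_i\to\Kar(\cH)$, which take $E_\alpha$ to $E_\alpha(\epsilon_i)$.

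The correction terms in the relations of \ref{H3} vanish for strands of different colors. Thus crossings between different colors are invertible, dots slide through them, and bubbles pass through strands of other colors. By Theorem~\ref{scalar}, $\Tr(\cH_i)$ is generated by dotted strands. So the images of the $\Tr(\cH_i)$ commute, and the stated homomorphism exists.

Since $\uparrow\,\cong\bigoplus_iF_i(\uparrow)^{\oplus N_i}$, and likewise for $\downarrow$, every object of $\cH$ is a direct sum of objects $F_1(X_1)\otimes\dots\otimes F_s(X_s)$. As $e_iAe_j=\delta_{i,j}\C e_i$, the basis theorem \ref{H4} identifies the morphism space between two such objects with $\bigotimes_i\Hom_{\cH_i}(X_i,Y_i)$. So $\cH$ and the tensor product of the linear categories $\cH_i$ have equivalent additive Karoubi envelopes. Taking traces gives the result.
\end{proof}

\section{Trace of the quantum Frobenius Heisenberg category}

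We now return to an arbitrary datum and prove the main theorem. Fix a total order on directions in which negative rank comes first, then positive rank, and then rank zero. Call a sequence $\underline\alpha=(\alpha_1,\dots,\alpha_\ell)$ in $\Lambda$ \emph{ordered} if its directions are weakly increasing, and the $d_{\alpha_i}$ are weakly increasing within each direction. Classes of the same direction supercommute, so there is a well-defined linear map
\[
  \zeta\colon S(A)\to\Tr(\cH),\qquad
  y_{\alpha_1}(a_1)\cdots y_{\alpha_\ell}(a_\ell)\mapsto E_{\alpha_1}(a_1)\cdots E_{\alpha_\ell}(a_\ell)
  \quad(\underline\alpha\text{ ordered}).
\]

\begin{theo}\label{main}
Let $(\kk,t,A)$ be any datum and let $k\in\Z$.
\begin{enumerate}[label=(\alph*)]
\item The map $\zeta$ is an isomorphism of $\kk$-supermodules.
\item There is a homomorphism of superalgebras
\[
  \EH_k(A)\to\Tr(\cH),\qquad W_\alpha(a)\mapsto\cW_\alpha(a).
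\]
It is an isomorphism if $\Q\subseteq\kk$.
\item Define $E_\alpha\in U(\eh_q)/(C-k)$ by \eqref{exp}, with $z=q-q^{-1}$. Then
\begin{equation}\label{Escalar}
  [E_\alpha,E_\beta]=\sum_{\underline\alpha\text{ ordered}}z^\ell f_{\underline\alpha}(z^2)\,E_{\alpha_1}\cdots E_{\alpha_\ell}
\end{equation}
for polynomials $f_{\underline\alpha}$ with integer coefficients, depending on $\alpha,\beta,k$. In $\Tr(\cH)$ we have
\[
  [E_\alpha(a),E_\beta(b)]=\sum_{\underline\alpha\text{ ordered}}(E_{\alpha_1}*\dots*E_{\alpha_\ell})\bigl(f_{\underline\alpha}(\kappa)\,a\diamond b\bigr).
\]
\end{enumerate}
\end{theo}

We first prove a universal form of the surjectivity of $\zeta$.

\begin{prop}\label{span}
Every universal class in $\Tr(\cH)$ is universally equal to $\zeta\circ\Omega$ for some contraction $\Omega$.
\end{prop}

\begin{proof}
Consider a universal endomorphism of a word $X$ in $\uparrow$ and $\downarrow$. We use induction on the length of $X$, and then on the number of pairs of letters with $\uparrow$ to the left of $\downarrow$.

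Suppose that $X$ contains $\uparrow\downarrow$. By \ref{H3}, the identity of $\uparrow\downarrow$ is a universal combination of diagrams factoring through $\downarrow\uparrow$ or $\one$. Insert this expression and use cyclicity of the trace. The induction hypothesis applies to each resulting term.

Otherwise $X=\downarrow^{\otimes m}\otimes\uparrow^{\otimes n}$. Straighten using \ref{H3}, choosing reduced lifts whose caps lie below their cups. A term with a cap factors through a shorter word, and is handled by induction. Every other term is the tensor product of a downward affine braid, an upward affine braid and some bubbles, all carrying tokens. Its class is the product of the three classes. Apply Proposition~\ref{half} to the second, its rotated form (with the reversed order) to the first, and \ref{H2} to the third. Operations are closed under composition and tensor product, so the result has the required form.
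\end{proof}

\begin{lem}\label{testcase}
For a test datum, $\zeta$ is bijective, and the $\cW_\alpha(a)$ satisfy \eqref{bracket} with $C=k$.
\end{lem}

\begin{proof}
By Proposition~\ref{test} and \eqref{testops}, we may assume that $A=\C$. The relations then follow from Lemma~\ref{dictionary} and \eqref{rescale}. By \eqref{exp}, the $E_{d\rho}$ freely generate the polynomial algebra in the $w_{d\rho}$, $d\ge1$. Bijectivity now follows from Theorem~\ref{scalar} and the PBW theorem.
\end{proof}

\begin{cor}\label{identities}
If $\Omega$ is a contraction and $\zeta\circ\Omega=0$ for all test data, then $\Omega=0$ for all data. A universal class that vanishes for all test data vanishes for all data.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{testcase} and Theorem~\ref{transfer}. The second follows from the first and Proposition~\ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
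(a) Surjectivity follows from Proposition~\ref{span}. We construct a left inverse. Let $D$ run over all formal composites of generators, tensored with identities, that are endomorphisms and have unlabelled tokens. If $D$ has $m(D)$ tokens, put
\[
  \mathcal F(A)=\bigoplus_DA^{\otimes m(D)}.
\]
Evaluation is a surjection $\mathrm{ev}\colon\mathcal F(A)\to\Tr(\cH)$. Its kernel is spanned by the trace relations, together with the super interchange law and the defining relations of $\cH$, the last two being inserted into arbitrary larger diagrams. By \ref{H1}, the kernel is therefore the sum of the images of a family of maps $\varrho\colon A^{\otimes m}\to\mathcal F(A)$ whose components are $R$-linear combinations of operations. This family does not depend on the datum.

For each $D$, use Proposition~\ref{span} to choose a contraction $\Omega_D$ with $\cc D=\zeta\circ\Omega_D$ universally. Together these define $\Phi\colon\mathcal F(A)\to S(A)$ with $\zeta\circ\Phi=\mathrm{ev}$. Each $\Phi\circ\varrho$ is a contraction, and $\zeta\circ\Phi\circ\varrho=0$. Corollary~\ref{identities} gives $\Phi\circ\varrho=0$. Hence $\Phi$ descends to a map $\bar\Phi\colon\Tr(\cH)\to S(A)$, with $\zeta\circ\bar\Phi=\mathrm{id}$.

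For ordered $\underline\alpha$, the expression
\[
  \bar\Phi\bigl(E_{\alpha_1}(a_1)\cdots E_{\alpha_\ell}(a_\ell)\bigr)-y_{\alpha_1}(a_1)\cdots y_{\alpha_\ell}(a_\ell)
\]
is a contraction annihilated by $\zeta$. It vanishes by the same corollary. So $\bar\Phi\circ\zeta=\mathrm{id}$.

(b) Substitute $\cW$ for $W$ and $k$ for $C$ in \eqref{bracket}. The difference of the two sides is a universal class. It vanishes by Lemma~\ref{testcase} and Corollary~\ref{identities}. This gives the homomorphism, which we call $\psi$.

The $W_\alpha(a)$ of one direction supercommute, so their ordered products define a linear map $\xi\colon S(A)\to\EH_k(A)$. It is surjective, by \eqref{bracket} and induction on the length of a product. We have $\psi\circ\xi=\zeta\circ\eta$, where $\eta$ is the algebra endomorphism of $S(A)$ that sends $y_{d\rho}$ to the map defined by \eqref{log} with $y$ in place of $E$. If $\Q\subseteq\kk$, then $\eta$ is invertible, with inverse given by the convolution exponential. So $\psi\circ\xi$ is bijective by (a). Since $\xi$ is surjective, both $\xi$ and $\psi$ are bijective.

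(c) Write $[E_\alpha(a),E_\beta(b)]=\zeta(\Omega(a,b))$ as in Proposition~\ref{span}. Take $A=\C$ and use Lemma~\ref{normal}. This shows that the coefficient of $E_{\alpha_1}\cdots E_{\alpha_\ell}$ in $[E_\alpha,E_\beta]$ is a Laurent polynomial $\sum_jg_{\underline\alpha,j}z^j$. It does not involve $t$, because $\eh_q$ does not. By Proposition~\ref{test}, on test data $\Omega$ is the sum of the terms $g_{\underline\alpha,j}\,\mathsf p_M$ with $M=Z^jT_aT_bY_{\alpha_1}\cdots Y_{\alpha_\ell}$. By Theorem~\ref{transfer}, the $g_{\underline\alpha,j}$ are integers, and they vanish unless $j=2g+\ell$ for some $g\ge0$. This proves \eqref{Escalar}. The substitution in Theorem~\ref{transfer} then gives the formula for general $A$.
\end{proof}

\begin{eg}
For $\alpha=(1,1)$ and $\beta=(1,-1)$ we have $c_{\alpha,\beta}=1$, so the theorem asserts that
\[
  [E_{(1,1)}(a),E_{(1,-1)}(b)]=\bigl(2E_{(2,0)}-E_{(1,0)}*E_{(1,0)}\bigr)(a\diamond b).
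\]
This can be checked by hand. In $B_2$ we have $x_2x_1^{-1}=\sigma_0\sigma_1$. The left side is therefore the class of $(a\otimes b)\sigma_0\sigma_1-(b\otimes a)(\sigma_1-\tau)(\sigma_0-\tau)$. The terms with two crossings cancel. Each term with one crossing gives $E_{(2,0)}(a\diamond b)$, and the term with $\tau^2$ gives the convolution, by \eqref{moves}.
\end{eg}

\section{Consequences}

\subsection{Cocenters and symmetries}

\begin{cor}
For every datum, the natural map
\[
  \bigoplus_{n\ge0}C(\mathrm{AW}_n(A))=\Tr(\AW(A))\to\Tr(\cH)
\]
is injective. Ordered products of the $E_\alpha(a)$ identify its source with the supersymmetric algebra on one copy of $C(A)$ for each $\alpha$ of positive rank.
\end{cor}

\begin{proof}
The map from this supersymmetric algebra to $\Tr(\AW(A))$ is well defined by Lemma~\ref{ray} and surjective by Proposition~\ref{half}. Its composite with the map to $\Tr(\cH)$ is injective by Theorem~\ref{main}(a).
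\end{proof}

\begin{cor}
If $\Q\subseteq\kk$ and $k=0$, then $\mathrm{SL}_2(\Z)$ acts on $\Tr(\cH)$ by superalgebra automorphisms, with $g\cdot\cW_\alpha(a)=\cW_{g\alpha}(a)$.
\end{cor}

\begin{proof}
The integers $d_\alpha$ and $\alpha\wedge\beta$ are invariant, so Theorem~\ref{main}(b) applies.
\end{proof}

\subsection{Link invariants}
Let $k=0$, and let $L$ be a framed oriented link with components numbered $1,\dots,m$. Placing a token $a_j$ on the $j$-th component of a diagram of $L$ gives an element $H_A(L;a_1,\dots,a_m)\in\End(\one)$. This is the Frobenius HOMFLYPT invariant proposed in \cite{BSW22}. For $A=\C$ with $\tr(1)=z^{-1}$ and all $a_j=1$, it is the framed HOMFLYPT polynomial $H(L)$, with $H(\varnothing)=1$. Write $L_I$ for the sublink indexed by a subset $I$, and define cumulants $H^c$ by
\[
  H(L_I)=\sum_{\Pi}\prod_{B\in\Pi}H^c(L_B),
\]
where $\Pi$ runs over the set partitions of $I$.

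\begin{theo}
We have $H^c(L_B)=z^{|B|-2}f_B(z^2)$ for polynomials $f_B$ over $R$. For every datum,
\[
  H_A(L;a_1,\dots,a_m)=\sum_\Pi\prod_{B\in\Pi}\tr\bigl(f_B(\kappa)\,a_B\bigr),
\]
where $\Pi$ runs over the set partitions of $\{1,\dots,m\}$, and $a_B$ is the $\diamond$-product of the $\cc{a_j}$ for $j\in B$.
\end{theo}

\begin{proof}
By \ref{H2} and Theorem~\ref{main}(a), $\End(\one)$ embeds in $\Tr(\cH)$. So by Proposition~\ref{span} we may regard $H_A(L;-)$ as a contraction. For a test datum, expand each $\cc{a_j}$ using \eqref{testops}. Components of different colors can be pulled apart, so the invariant equals
\[
  \sum_{c\colon\{1,\dots,m\}\to\{1,\dots,s\}}\ \prod_j\chi_{c(j)}(a_j)\prod_iH(L_{c^{-1}(i)})\big|_{z=z_i}.
\]
In terms of cumulants, this is
\[
  \sum_\Pi\prod_{B\in\Pi}\ \sum_iH^c(L_B)\big|_{z=z_i}\prod_{j\in B}\chi_i(a_j),
\]
which is a polynomial in power sums. Apply Theorem~\ref{transfer} to $L$ and to its sublinks. The types that occur have $p=|B|$ and $\ell=0$, so the powers of $z$ in $H^c(L_B)$ have the form $2g+|B|-2$. The formula follows.
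\end{proof}

Thus every Frobenius HOMFLYPT invariant is determined by the HOMFLYPT polynomials of the sublinks. For invariants coming from Yokonuma--Hecke algebras, the corresponding statement is due to Poulain d'Andecy and Wagner \cite{PW18}.

\end{document}
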